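\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\m}{\mathcal}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fil}{Fil}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title{The F-Theory/Heterotic String Duality in Eight Dimensions\\ over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Eight-dimensional string theory predicts that two moduli problems have the same solution \cite{vafa}. The vacua of F-theory are elliptic $K3$ surfaces with section. Those of the heterotic string are elliptic curves with a flat bundle and a complexified K\"ahler class. Clingher and Morgan \cite{cm} gave this prediction a precise form, which we recall first.

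Let $\Lambda_1=E_8\oplus E_8$ and $\Lambda_2=\Gamma_{16}$ be the lattices of the gauge groups $G_1=(E_8\times E_8)\rtimes\Z_2$ and $G_2={\rm Spin}(32)/\Z_2$. For an elliptic curve $E$, the quadratic form defines an ample line bundle $\m L$ on $E\otimes\Lambda_i$, the theta bundle. By \cite{clingher}, the classical $G_i$-vacua considered in \cite{cm} are the triples
\[
h=(E,z,p),\qquad z\in E\otimes\Lambda_i,\qquad 0\neq p\in\m L_z^{-1},
\]
up to isomorphism and up to $O(\Lambda_i)$. The volume of the torus is a positive multiple of $-\log\|p\|$.

On the other side one has the Weierstrass equations
\begin{equation}\label{weq}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_n=\sum_{|k|\le n}a_{n,k}u^k,
\end{equation}
where $a_n$ is viewed as a binary form of degree $2n$. An \emph{elliptic $K3$ surface} will mean a surface (\ref{weq}) with at worst rational double points, together with its fibration and section. In characteristics $2$ and $3$ we allow the fibration to be quasi-elliptic.

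\begin{teo}[\cite{cm}]\label{old}
Over $\C$, the period map identifies a neighborhood of each of the two Type II divisors in the moduli space of elliptic $K3$ surfaces with a neighborhood of $p=0$ in the corresponding space of heterotic vacua.
\end{teo}

Both moduli problems make sense over any field, but this isomorphism is transcendental and its domain is unspecified. We prove that it is defined over $\Z$. We then show that the duality holds over every algebraically closed complete non-archimedean field, for all positive volumes, and that it accounts for all elliptic $K3$ surfaces of bad reduction. No prime is excluded.

Let $R$ be the graded ring of invariants of (\ref{weq}) which are polynomials in the $a_{n,k}$ with integer coefficients. The period map turns $R\otimes\C$ into the ring of modular forms for $O^+({\rm II}_{2,18})$ \cite{oo,nu}, and the Fourier--Jacobi series of these forms express Theorem \ref{old} in coordinates.

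\begin{teo}\label{integral}
A modular form for $O^+({\rm II}_{2,18})$ has integer Fourier coefficients if and only if it belongs to $R$.
\end{teo}

Put $Y=\Proj R$. Over $\Z[1/6]$ this is the compactification of the moduli space by geometric invariant theory. Let $\partial$ be the union of two projective $j$-lines over $\Z$, one for each gauge group, glued along $j=\infty$. Contracting the zero section of the heterotic moduli space onto the $j$-line gives a complete local ring $\m H_x$ at each point $x\in\partial$ with $j\ne\infty$. At $j=\infty$ we use the ring of invariant formal Fourier series instead; see Section \ref{rings}.

\begin{teo}\label{formal}
The boundary values of modular forms define an injective morphism $\partial\to Y$. For every $x\in\partial$, expansion at the boundary is an isomorphism $\widehat{\m O}_{Y,x}\simeq\m H_x$.
\end{teo}

Now let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with valuation ring $\m O_K$. We first say what positive volume means over $K$. If $|j(E)|\le1$, the smooth model of $E$ puts a norm on $\m L$, and the condition is $\|p\|<1$. If $|j(E)|>1$, then $E=K^*/q^{\Z}$ and $\m L$ is trivialized on $K^*\otimes\Lambda_i$. As over $\C$, the vacuum is then represented by a homomorphism $Z=(q,z,p)\colon M\to K^*$, where $M={\rm II}_{1,17}$. The condition is that $-\log|Z|$ lie in the open positive cone $C\subset M\otimes\mathbb R$. We write $\Gamma$ for the group of isometries of $M$ preserving $C$.

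An elliptic $K3$ surface over $K$ has \emph{good reduction} if one of its equations over $\m O_K$ reduces to an elliptic $K3$ surface. It has reduction of one of the following types if one of its equations over $\m O_K$ reduces to:
\begin{itemize}
\item[${\rm II}_1$:] an equation of an elliptic curve $E$, independent of $u$;
\item[${\rm II}_2$:] $y^2+a_1xy=x^3+a_2x^2$, where the double cover $E\colon\xi^2+a_1\xi=a_2$ of $\mathbb P^1$ is smooth;
\item[III:] $y^2+xy=x^3$.
\end{itemize}

\begin{teo}[Duality over non-archimedean fields]\label{main}
Let the characteristic and the residue characteristic of $K$ be arbitrary. For each vacuum $h$ of positive volume over $K$ there is a unique elliptic $K3$ surface $X(h)$ whose invariants are, up to scaling, the values at $h$ of their Fourier--Jacobi series. Moreover:
\begin{enumerate}
\item The surfaces $X(h)$ are exactly those without good reduction. Each has reduction of exactly one of the types ${\rm II}_1$, ${\rm II}_2$, ${\rm III}$.
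\item For $i=1,2$, the map $h\mapsto X(h)$ is a bijection from the $G_i$-vacua of positive volume with $|j(E)|\le1$ onto the surfaces with reduction of type ${\rm II}_i$.
\item The vacua with $|j(E)|>1$, for either gauge group, give precisely the surfaces with reduction of type ${\rm III}$. One has $X(Z)\simeq X(Z')$ if and only if $Z'\in\Gamma Z$.
\end{enumerate}
\end{teo}

Theorem \ref{main} is the analogue for elliptic $K3$ surfaces of Tate's parametrization of elliptic curves \cite{tate2} and of its extension to abelian varieties \cite{fc}. Theorem \ref{integral} concerns the kind of integral structure that Igusa determined for Siegel forms of degree two \cite{igusa}. Over $\C$, explicit forms of the duality have been obtained for subfamilies, beginning with the case of no Wilson lines \cite{cd} and recently for eight \cite{sakai,cmw}. Periods of maximally degenerate non-archimedean $K3$ surfaces were proposed in \cite{ks}.

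The closest arithmetic results are those of Madapusi Pera, who constructed an integral period map in odd characteristic \cite{mp1} and compactified the integral models of Shimura varieties of Hodge type \cite{mp2}. The latter theory describes the boundary of the Shimura variety much as Theorem \ref{formal} does. The additional problem here is to match its points with actual surfaces, in both directions and at every prime. For general $K3$ surfaces, comparable results on reduction are proved under a semistable reduction hypothesis \cite{lm}. We work directly with (\ref{weq}) and do not use integral models of Shimura varieties. At the primes $2$ and $3$ we describe $Y$ only near its boundary; we do not claim that $R$ separates the surfaces of good reduction in those characteristics.

Section \ref{review} collects the complex analytic facts that we use. Section \ref{reduction} proves a stable reduction theorem for (\ref{weq}). Section \ref{three} computes periods near the Type III point and proves Theorem \ref{integral}. Section \ref{het} treats the heterotic side and proves Theorem \ref{formal}. Section \ref{two} deals with the Type II components and concludes with the proof of Theorem \ref{main}.

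\section{Review of the Complex Theory}\label{review}

\subsection{Invariants and Periods}

Let $\m W\simeq\mathbb A^{37}$ be the space of equations (\ref{weq}). Let $\m G^1$ be the group generated by $SL_2$ and the substitutions $x\mapsto x+r$, $y\mapsto y+sx+w$, where $r,s,w$ are binary forms of degrees $4,2,6$. Adjoining the scalings $a_n\mapsto\kappa^na_n$ gives a group $\m G$ with a character $\kappa$. Equations in one $\m G$-orbit are called \emph{equivalent}. An invariant of weight $k$ satisfies $I(ga)=\kappa(g)^kI(a)$. The two-form
\[
\Omega_a=\frac{du}{u}\wedge\frac{dx}{2y+a_1x+a_3}
\]
satisfies $\Omega_{ga}=\kappa(g)^{-1}\Omega_a$.

In characteristic zero the invariants are the $SL_2$-invariants of the usual forms $c_4,c_6$, and $K3$ equations are stable \cite{miranda}. Hence, in characteristic zero, an equation with the same invariants as a $K3$ equation is equivalent to it.

Write the period lattice as $L=(\Z A\oplus\Z A^*)\oplus M$, with $A,A^*$ a hyperbolic pair. For a marked complex surface and $\lambda\in M$ put
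\[
\Pi=\frac1{(2\pi i)^2}\int_A\Omega,\qquad (Z,\lambda)=\frac{\int_\lambda\Omega}{\int_A\Omega},\qquad e^\lambda=\exp 2\pi i(Z,\lambda),
\]
the marking being chosen so that ${\rm Im}\,Z\in C$. By \cite[Theorem 7.9]{oo} and \cite{nu}, the formula
\begin{equation}\label{fourier}
\Pi^kI(a)=\hat I(Z)=\sum_{\lambda\in\overline C\cap M}c(\lambda)e^\lambda
\end{equation}
identifies $R\otimes\C$ with the ring of modular forms for $O^+(L)$, and $Y_\C$ with the Baily--Borel compactification. Cusp forms correspond to the invariants that vanish on all non-$K3$ equations. A splitting $M={\rm II}_{1,1}\oplus\Lambda_i(-1)$ gives coordinates $Z=(\tau,z,\rho)$. With $p=e^{2\pi i\rho}$, it rearranges (\ref{fourier}) into the Fourier--Jacobi series $\sum_m\phi_m(\tau,z)p^m$.

The boundary of $Y_\C$ consists of two affine $j$-lines and one point, the Type III point. Near each stratum, $Y_\C$ is the quotient by the corresponding parabolic group \cite{bb}; along the curves this is the description in Theorem \ref{old}. Thus every $\Gamma$-orbit sum $\sum_{\mu\in\Gamma\lambda}e^\mu$, $\lambda\in\overline C\cap M$, is a holomorphic germ at the Type III point, and every germ there has a $\Gamma$-invariant expansion supported in $\overline C$. Likewise, $\phi_mp^m$ is a holomorphic germ along the $i$-th curve whenever $\phi_m$ is an $O(\Lambda_i)$-invariant Jacobi form of weight zero and index $m$, with a pole allowed at $q=0$.

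\subsection{Type II Families}

For an equation $a$, define a family $a(\ep)$ and a curve $E_i(a)$ as follows.
\begin{itemize}
\item For $i=1$, multiply $a_{n,k}$ by $\ep^{\max(k,0)}$. The curve $E_1(a)$ has coefficients $a_{n,0}$.
\item For $i=2$, take $(a_1,a_2,\ep a_3,\ep a_4,\ep^2a_6)$. The curve $E_2(a)$ is $\xi^2+a_1\xi=a_2$.
\end{itemize}
For general $a$, each family has a Type II Kulikov model with two components and double curve $E_i(a)$. For $i=1$ one blows up the base at $u=\infty$, $\ep=0$. The components are the rational elliptic surfaces given by the two halves $k\le0$ and $k\ge0$ of $a$. For $i=2$ one blows up $x=y=\ep=0$, as in \cite{cdw}. The components are $\mathbb F_2$ and the conic bundle
\begin{equation}\label{conic}
y^2+a_1xy+a_3y=a_2x^2+a_4x+a_6 .
\end{equation}
These are the general stable surfaces of categories (a) and (b) in \cite[\S3]{cm}.

By \cite{friedman} and \cite[\S3]{cm}, the logarithm of monodromy is primitive, and its image has a basis of tubes over a basis of $H_1(E_i(a),\Z)$. The functions $\tau$, $z$ and $e^{2\pi i\rho}/\ep$ tend to a vacuum $h_i(a)$ on the curve $E_i(a)$, and the general vacuum arises in this way. Consequently, for a germ $f=\phi_mp^m+\cdots$,
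\begin{equation}\label{lead}
f(a(\ep))=(\phi_mp^m)(h_i(a))\,\ep^m+O(\ep^{m+1}).
\end{equation}
Also, the value of an invariant on an equation of type ${\rm II}_i$ is the value of the elliptic modular form $\phi_0$ on $E$ and the residue of $\Omega$. We call $\phi_0$ the boundary value.

\subsection{Two Modular Forms}

Let $J\in R\otimes\Q$ be the quadratic invariant of the octic $c_4$, normalized to equal $1$ on $y^2+xy=x^3$. Its weight is the singular weight $8$, so its Fourier coefficients are supported on isotropic vectors \cite[\S3]{borcherds}. Both boundary values must be $E_4^2$. Therefore
\begin{equation}\label{J}
\hat J=1+480\sum_\lambda\sum_{n\ge1}\sigma_7(n)e^{n\lambda},
\end{equation}
where $\lambda$ runs over the primitive isotropic vectors in $\overline C\cap M$. These vectors generate $M$ and are Zariski dense in the light cone.

Let $\Psi$ be the square of the Borcherds product of $E_4/\Delta$ \cite[Theorem 10.1]{borcherds}. It is a cusp form of weight $264$ with integer coefficients, one of which is $1$. At either boundary curve, the product formula gives the leading term
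\begin{equation}\label{Psi}
\Delta^{62}\prod_{r>0}\vartheta((r,z))^2\,p^{60}.
\end{equation}
Here $r$ runs over the positive roots of $\Lambda_i$, and $\vartheta=i\theta_1/\eta^3$ represents the canonical section of $\m O_E(0)$.

\section{Stable Reduction of Elliptic $K3$ Surfaces}\label{reduction}

\begin{lem}\label{dich}
Over an algebraically closed field, an equation is not $K3$ if and only if it is equivalent to one satisfying
\[
{\rm(A)}\quad a_{n,k}=0\ \text{ for all }k<0,\qquad\text{or}\qquad{\rm(B)}\quad a_3=a_4=a_6=0 .
\]
A smooth model of such a surface has no nonzero regular two-form.
\end{lem}
\begin{proof}
Suppose that the surface is not normal. Then its generic fiber is not regular. As the arithmetic genus is one, the normalization has colength one, so the non-regular point is rational. Its closure is a section disjoint from the zero section. Moving it to $x=y=0$ gives (B).

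A normal Weierstrass surface has only rational double points exactly when its equation is everywhere minimal. This is Tate's algorithm \cite{tate1}; see \cite[Chapter V]{cossec} for the quasi-elliptic case. Non-minimality at $u=0$ is (A).

In case (B) the surface is rational. In case (A) it is birational to a Weierstrass surface whose dualizing sheaf is that of minus a fiber.
\end{proof}

The next lemma is the argument of Matsusaka and Mumford \cite{mm}, with control of the two-form.

\begin{lem}\label{sep}
Let $a,a'$ be equations over a discrete valuation ring, and let the reduction of $a'$ be $K3$. Suppose that $a=ga'$ over the fraction field, with $|\kappa(g)|\ge1$. Then $|\kappa(g)|=1$, and $g$ extends to an isomorphism of the two models. In particular their geometric reductions are equivalent.
\end{lem}
\begin{proof}
We may extend the ring. By \cite{artin} we may then assume that the model of $a'$ has a simultaneous minimal resolution $\m X'$, a smooth proper algebraic space on which $\Omega_{a'}$ is regular and nowhere zero. The special fiber $X_0$ of the model of $a$ is integral, and the birational map to $\m X'$ is defined at its generic point. Hence $\Omega_{a'}=\kappa(g)\Omega_a$ is regular there, so $|\kappa(g)|=1$.

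The map is then \'etale at that point. Being birational, it identifies $X_0$ birationally with a $K3$ surface, and by Lemma \ref{dich}, $X_0$ is itself $K3$. The two Weierstrass models are normal and isomorphic in codimension one. This isomorphism respects the ample class consisting of the section plus many fibers, so it extends everywhere.
\end{proof}

\begin{teo}\label{stable}
Every elliptic $K3$ surface over $K$ has good reduction, or reduction of type ${\rm II}_1$, ${\rm II}_2$ or ${\rm III}$.
\end{teo}
\begin{proof}
We choose an extremal model, in the manner of \cite{kollar}. Let $a$ be an equation of the surface. The orbit $O=\m G^1a$ is Zariski closed: apply Lemma \ref{sep} to an arc in its closure and the constant family $a$. In particular $O$ misses a neighborhood of $0\in\m W(K)$.

Consider the pairs $(b,\kappa)$ with $b\in\m W(\m O_K)$ and $\kappa^{-1}\cdot b\in O$. On this set $|\kappa|$ is bounded above. Imposing a small lower bound on $|\kappa|$ gives a nonempty affinoid. By the maximum principle there is a pair with $|\kappa|$ maximal. No equation in $\m G^1b$ then has all coefficients in the maximal ideal, since it could be scaled further.

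Suppose that the reduction of $b$ is not $K3$. Coordinate changes lift to $\m O_K$, so we may assume that it satisfies (A) or (B). In case (B), either we have type ${\rm II}_2$, or the curve $\xi^2+a_1\xi=a_2$ is singular. Moving a singular point to the zero section over $u=0$ then gives (A).

In case (A), substitute $u\mapsto\pi u$ with $|\pi|<1$ close to $1$. The reduction becomes a cubic independent of $u$. It is not cuspidal, for a constant substitution would turn it into $y^2=x^3$, contradicting maximality. A smooth cubic gives type ${\rm II}_1$, and a nodal cubic gives type III.
\end{proof}

\section{The Type III Point over the Integers}\label{three}

\subsection{A Transversal Family}

Let $S_0\simeq\mathbb A^{19}$ be the family
\[
a_1=1,\qquad a_n=a_{n,-n}u^{-n}+a_{n,n}u^n\quad(n=2,3,4),\qquad a_6\ \text{arbitrary}.
\]
Its origin is $y^2+xy=x^3$. The torus $T$ scaling $u$ acts on $S_0$, and so does the group $H$ generated by $u\mapsto u^{-1}$. Put $\m B_0=\Z[S_0]^T$.

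The Lie algebra of $\m G$ moves the origin in the directions
\begin{equation}\label{tangent}
v\,xy,\qquad s\,(x^2+2xy),\qquad r\,(y-3x^2),\qquad w\,(x+2y),
\end{equation}
where $v,s,r,w$ are Laurent polynomials in $u$ with exponents bounded by $1,1,2,3$. By triangularity these span a complement to $S_0$ over $\Z$. So $\m G\times S_0\to\m W$ is smooth at the origin in every characteristic. Over $\C$, the orbit of the origin is closed in the semistable locus, and its stabilizer acts through $T\rtimes H$. Luna's slice theorem \cite{luna} therefore identifies the holomorphic germs on $Y_\C$ at the Type III point with the $T\rtimes H$-invariant germs on $S_0$.

Give the coefficients of $a_2,a_3,a_4,a_6$ the weights $1,1,2,3$. Let $\m A_0=\Z[[\overline C\cap M]]^\Gamma$. The aim of this section is the following statement.

\begin{teo}\label{mirror}
Pulling back orbit sums to $S_0$ defines an isomorphism $\psi$ from $\m A_0$ onto the completion of the graded ring $\m B_0^H$. There is a vector $\nu\in C\cap M$ such that $\psi$ carries the filtration by $\hgt(\lambda)=\min_{\gamma\in\Gamma}(\nu,\gamma\lambda)$ to the filtration by weight.
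\end{teo}

This generalizes $\Z[[q]]=\Z[[1/j]]$, and it belongs with the integrality results for mirror maps begun in \cite{ly}. We need a form of Dwork's congruences; compare \cite{bv}. The proof is modeled on the description of formal Brauer groups in \cite{stienstra}. We write $\CT$ for the constant term.

\begin{lem}\label{factor}
Let $\m O$ be a torsion-free ring, $D=\m O[[\sigma,t]]$ and $\mathfrak n=(\sigma,t)$. Let $F\equiv1\pmod{\mathfrak n}$ be a Laurent polynomial over $D$ in variables $\mathbf x$, supported in a polytope $\nabla$ whose only interior lattice point is $0$. Put $\langle f\rangle=\CT(f/F)/\CT(1/F)$. Then $\exp\langle\log f\rangle\in1+\mathfrak n$ for every $f\in\m O[\mathbf x^{\pm1}][[\sigma,t]]$ with $f\equiv1\pmod{\mathfrak n}$.
\end{lem}
\begin{proof}
If $m\ne0$ and $n\ge1$, then $\CT(F^{n-1}\mathbf x^{nm})=0$, since otherwise $-m\in\frac{n-1}n\nabla$ would be an interior point. Hence $\langle\log(1+cF\mathbf x^m)\rangle=0$ for $c\in\mathfrak n$. Since $F\equiv1$, successive approximation gives a convergent product $f=f_0\prod_j(1+c_jF\mathbf x^{m_j})$ with $f_0\in1+\mathfrak n$, $c_j\in\mathfrak n$ and $m_j\ne0$. Thus $\langle\log f\rangle=\log f_0$.
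\end{proof}

\subsection{Computation of the Periods}

Fix $\alpha\in S_0(\C)$ and consider the arc
\begin{equation}\label{arc}
(a_2,a_3,a_4,a_6)=(\ep\alpha_2,\ \ep\alpha_3,\ \ep^2\alpha_4,\ \ep^3\alpha_6).
\end{equation}
This is a degeneration with an $A_{17}$ configuration; compare \cite{abe}. It has $c_4=1+O(\ep)$ and discriminant $\ep^3\delta(u)+O(\ep^4)$, where
\[
\delta=\alpha_3^3-\alpha_2\alpha_3^2+\alpha_3\alpha_4-\alpha_6=\sum_{|k|\le9}\delta_ku^k .
\]
The coefficients $\delta_{\pm9},\delta_{\pm8},\delta_{\pm7}$ are controlled successively by $\alpha_3,\alpha_2,\alpha_4$, and the rest by $\alpha_6$. So the nineteen $\delta_k$ are algebraically independent modulo every prime.

Choose the coordinates of $\alpha$ algebraically independent over the countable field generated by the Taylor coefficients on $S_0$ of all orbit sums. Take $\alpha_{6,0}$ large, so that $\delta$ has nine zeros on each side of the unit circle. For small $\ep\ne0$ the surface (\ref{arc}) is smooth. Given a prime $\ell$, let $\m O$ be a discrete valuation ring above the $\ell$-adic Gauss valuation, in a sufficiently large finite extension of $\Q(\alpha)$ inside $\C$.

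\begin{prop}\label{periods}
For a suitable marking there is $\nu\in C\cap M$ with the following properties.
\begin{enumerate}
\item For all $\lambda\in M$ one has $e^\lambda\in\ep^{(\nu,\lambda)}\m O[[\ep]]^*$. The leading coefficients $b_\lambda$ have residues linearly independent over $\mathbb F_\ell$.
\item Every automorphism of $\C$ fixing $\alpha$ permutes the series $e^\lambda$ by an element of $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Eighteen periods.} Let $F$ be the defining polynomial divided by $xy$. After $(\ep,x,y)\mapsto(\sigma^3,\sigma^2x,\sigma^3y)$ we have $F\equiv1\pmod\sigma$. Its monomials $u^kx^{i-1}y^{j-1}$ lie in the simplex $i,j\ge0$, $|k|+2i+3j\le6$. So Lemma \ref{factor} applies.

Fix an annulus containing the zeros of $\delta$. Over it, for small $\ep$, the fibers have period lattice $\varpi(u)\,(2\pi i\,\Z+\Z\log Q(u))$, where
\[
\varpi=\CT_{x,y}(1/F)=1+O(\ep),\qquad Q=j^{-1}+744j^{-2}+\cdots=\ep^3\delta+O(\ep^4).
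\]
Both series lie in $\Z[\alpha,u^{\pm1}][[\ep]]$. By Hensel's lemma,
\[
Q=\ep^3\delta_9\,u^{-9}\prod_{i=1}^{18}(u-u_i)\cdot f,\qquad u_i\in\m O[[\ep]]^*,\quad f\in1+\ep\,\m O[u^{\pm1}][[\ep]].
\]
Number the zeros so that $u_1,\dots,u_9$ are inside the unit circle.

The function $Q$ has winding number zero on that circle. So the two basic cycles of the fiber sweep out tori $A$ and $B$ over it, and $\Pi=\CT_u\varpi$. The class $A$ is primitive. Indeed it is defined for all smooth surfaces near the origin of $S_0$, and in a family of type ${\rm II}_1$ it is the tube over a primitive cycle. Over a simple path through $u_1,\dots,u_{18}$, the vanishing cycle sweeps out an $A_{17}$ chain of spheres $\Sigma_1,\dots,\Sigma_{17}$. The classes $B,\Sigma_i$ are orthogonal to $A$ and to the fiber, so they define elements of $M=A^\perp/A$.

Put $w_\pm(t)=\exp\langle-\log(1-tu^{\mp1})\rangle$. By Lemma \ref{factor} and the shape of $\varpi$, these series lie in $1+\ep\,\m O[t][[\ep]]$. The function $w(u)=u\,w_+(u)/w_-(1/u)$ satisfies $d\log w=\varpi\,du/(\Pi u)$. Hence
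\begin{equation}\label{eighteen}
e^{\Sigma_i}=\frac{w(u_{i+1})}{w(u_i)},\qquad
e^B=\exp\frac{\CT_u(\varpi\log Q)}{\Pi}
=-\ep^3\delta_9\,\frac{\exp\langle\log f\rangle}{\prod_{i=1}^{18}w_+(u_i)}\prod_{i>9}w(u_i).
\end{equation}
All these series lie in $\ep^{\Z}\m O[[\ep]]^*$. Their leading coefficients are $u_{i+1}(0)/u_i(0)$ and $-\delta_9\prod_{i>9}u_i(0)$, whose residues are algebraically independent. So $B$ and the $\Sigma_i$ span a sublattice $M'\subset M$ of finite index $N$. This gives the assertion about the $b_\lambda$.

The monodromy around $\ep=0$ fixes $A$ and $M'$, so it translates $Z$ by some $\nu\in M$. We have $(\nu,B)=3$ and $\nu\perp A_{17}$. Thus $\nu$ has positive square, and $\nu\in C$ because ${\rm Im}\,Z\in C$. In particular only finitely many terms of a Fourier series contribute to each power of $\ep$. Such a series may be expanded term by term, by the maximum principle on a small disc.

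\emph{Passage from $M'$ to $M$.} Let $\mathbb K$ be the fraction field of $\m O[[\ep]]$; we may assume that it contains the $N$-th roots of unity. Let $M''=\{\lambda:e^\lambda\in\mathbb K\}$. Since $\m O[[\ep]]$ is normal, assertion 1 holds on $M''$. By Kummer theory the lines $\mathbb Ke^\lambda$, $\lambda\in M/M''$, are linearly independent.

The part of (\ref{J}) supported on $\lambda+M''$ lies in $\mathbb Ke^\lambda$, while the whole sum $\Pi^8J$ lies in $\mathbb K$. So the part supported on a non-trivial coset vanishes. Its lowest term is a rational combination of distinct $b_\mu$, so this is possible only if the coset contains no vector of the support. The support generates $M$. Hence $M''=M$.

\emph{Automorphisms.} An automorphism fixing $\alpha$ permutes the $u_i$. By (\ref{eighteen}) it sends $e^\lambda$ to $\chi(\lambda)e^{\gamma\lambda}$, where $\gamma$ is a linear automorphism of $M\otimes\Q$ and $\chi(\lambda)$ is a root of unity. It also fixes $\Pi^8J$. The $b_\lambda$, $\lambda\in M\otimes\Q$, are linearly independent over $\overline\Q$, and the coefficients in (\ref{J}) are positive. Therefore $\gamma$ permutes the isotropic vectors of $\overline C\cap M$, and $\chi$ is trivial on them. It follows that $\chi=1$, and that $\gamma$ preserves $M$ and its light cone. Thus $\gamma\in\Gamma$.
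\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Let $P_n$ be the part of weight $n$ in the pull-back of an orbit sum. By Proposition \ref{periods}, $P_n(\alpha)\in\Q(\alpha)\cap\m O$ for every $\ell$. By the choice of $\alpha$, the polynomial $P_n$ has integer coefficients. So $\psi$ is a filtered ring homomorphism defined over $\Z$.

Its graded pieces are maps between free abelian groups of finite rank. They are injective modulo every prime, by the independence of the $b_\lambda$. In particular $\psi$ preserves the order of every complex series. By Luna's theorem each invariant polynomial is the pull-back of a germ, so the graded pieces are also surjective over $\C$. Hence they are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
On $S_0$ we have $\Pi^kI=\psi(\hat I)$, and $\Pi=\CT(1/F)$ is an invariant power series with integer coefficients and constant term $1$. So $\hat I$ has integer coefficients exactly when $I|_{S_0}$ does. This is equivalent to $I\in R$, because $\m G\times S_0\to\m W$ is dominant in every characteristic.
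\end{proof}

\section{Boundary Components and Heterotic Vacua}\label{het}

\subsection{The Heterotic Local Rings}\label{rings}

Write $(z,z)=\sum_jn_j(\lambda_j,z)^2$ with $\lambda_j\in\Lambda_i$ and $n_j\in\Z$. Over any base, $\m L$ is $\bigotimes_j\lambda_j^*\m O_E(0)^{n_j}$, rigidified along the origin. By the theorem of the cube it does not depend on the choices.

For $i=1,2$, let $\m A_i$ be the graded ring of $O(\Lambda_i)$-invariant sections of the powers $\m L^m$, $m\ge0$, over the moduli stack of pairs $(E,z)$ over $\Z$. Using level $3$ or $4$, it is locally the ring of invariants of a finite group acting on a section ring. So $\m A_i$ is a finitely generated normal domain of dimension $19$, with degree zero part $\Z[j]$. Its geometric points outside this $j$-line are the $G_i$-vacua.

The stack is smooth over $\Z$ with geometrically connected fibers. Hence the $q$-expansion principle holds: a Jacobi form is defined over a subring of $\C$ if its Fourier coefficients lie in that subring; compare \cite{kramer}. By Theorem \ref{integral}, the Fourier--Jacobi coefficients of every $I\in R$ are defined over $\Z$. Its series therefore converges at every vacuum of positive volume with $|j(E)|\le1$. For $|j(E)|>1$ the series is (\ref{fourier}), which converges since $-\log|Z|\in C$.

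For $x$ on the $i$-th affine $j$-line, let $\m H_x$ be the completed local ring of $\m A_i$ at $x$. For $x$ on the section $j=\infty$, use $\m A_0$ instead. In each case $\m H_x$ is a normal Noetherian domain; for $\m A_0$ this follows from Theorem \ref{mirror}. We write $\Fil^n$ for the ideal of elements of degree, or height, at least $n$.

Let $\mathfrak c\subset\m A_0$ be the ideal of series supported in $C$. Then $\m A_0/\mathfrak c=\Z[[q_1,q_2]]/(q_1q_2)$. So in all cases $\Spec\widehat{\m O}_{\partial,x}$ is a closed subscheme of $\Spec\m H_x$, which we call its boundary.

\begin{prop}\label{points}
Every local homomorphism $\chi\colon\m H_x\to\m O_K$ which does not factor through the boundary is evaluation at a vacuum of positive volume. The vacuum is unique if $j(x)\neq\infty$, and unique up to $\Gamma$ if $j(x)=\infty$.
\end{prop}
\begin{proof}
For $j(x)\ne\infty$ this is the description of $\m A_i$ above. Let $j(x)=\infty$; the complex analogue of this case is in \cite{looijenga}. By Theorem \ref{mirror} there is $\theta<1$ with $|\chi(f)|\le\theta^{\hgt f}$ on $\m A_0$, where $\hgt f$ is the least height in the support of $f$.

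Let $\Gamma_n\subset\Gamma$ be the principal congruence subgroup of level $3^n$, $n\ge1$. It acts freely on $C$. The $\Gamma_n$-invariant series are integral over $\m A_0$. So $\chi$ extends to them, compatibly for all $n$. The bound on $|\chi(f)|$ persists, as one sees from the elementary symmetric functions of the conjugates of $f$.

For $\mu\in C\cap M$ put $s_n(\mu)=\chi(\sum_{\gamma\in\Gamma_n}e^{\gamma\mu})$. Then
\[
s_n(\mu)=\sum_{g\in\Gamma_n/\Gamma_{n+1}}s_{n+1}(g\mu),\qquad
s_n(\mu)s_n(\mu')=\sum_{\gamma\in\Gamma_n}s_n(\mu+\gamma\mu').
\]
Since $\chi(\mathfrak c)\ne0$, some $s_1(\lambda)$ is nonzero. By the first identity, we may conjugate the successive extensions of $\chi$ so that $|s_n(\lambda)|\ge|s_1(\lambda)|$ for all $n$.

The reverse Cauchy--Schwarz inequality gives $\hgt(\mu+\gamma\mu')\ge(\mu,\gamma\mu')^{1/2}$, which tends to infinity with $\gamma$. So the second identity has two consequences.
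\begin{itemize}
\item[(i)] $s_n(\mu)s_n(\mu')-s_n(\mu+\mu')\to0$ as $n\to\infty$.
\item[(ii)] Given $\mu$ and $\eta>0$, there is a finite set $\Phi\subset\Gamma$, independent of $n$, such that $|s_n(g\mu)|<\eta$ whenever $\Gamma_ng$ misses $\Phi$. To see this, multiply by $s_n(\lambda)$.
\end{itemize}
By (ii) and the first identity, $s_n(\mu)$ has a limit $Z(\mu)$, and $s_1(\mu)=\sum_{g\in\Gamma_1}Z(g\mu)$ with terms tending to zero. By (i), $Z$ is multiplicative on $C\cap M$. It has no zeros, because $Z(\lambda)\ne0$ and $k\lambda-\mu\in C$ for large $k$. So it extends to $Z\colon M\to K^*$.

The vector $v=-\log|Z|$ lies in $\overline C$, and $(v,g\mu)\to\infty$ with $g$. Take $\mu$ inside a Weyl chamber and minimize $(gv,\mu)$; this moves $v$ into the closed chamber. That chamber is rational polyhedral \cite{vinberg}, so its isotropic vectors have infinite stabilizers. Hence $v\in C$. Now $\chi$ agrees with evaluation at $Z$ on the ideal $\mathfrak c$, where it is not zero, and so it agrees everywhere.

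Finally, suppose that $Z$ and $Z'$ give the same $\chi$. On $\Gamma_n$-invariant series, evaluation at $Z$ equals evaluation at $g_nZ'$ for some $g_n\in\Gamma$. For large $n$, the $\Gamma_n$-orbit sum of $e^\lambda$ has absolute value $|Z(\lambda)|$ at $Z$. Thus $g_n$ can be chosen in a fixed finite set. Passing to a subsequence and to the limit gives $Z=gZ'$.
\end{proof}

\subsection{Non-Vanishing of Integral Modular Forms}

Fix a prime $\ell$ and work over $\Z_{(\ell)}$. Let $\mathfrak s\subset R$ be the ideal of cusp forms. We use the classical construction of modular equations.

\begin{lem}\label{hecke}
Let $I\in R$ be homogeneous and $g\in O^+(L\otimes\Z_{(\ell)})$. Then $I\circ g$ satisfies a monic equation over $R\otimes\Z_{(\ell)}[\zeta]$ for some root of unity $\zeta$. If $I\in\mathfrak s$, the non-leading coefficients lie in $\mathfrak s\otimes\Z_{(\ell)}[\zeta]$.
\end{lem}
\begin{proof}
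There are finitely many functions $I\circ g\gamma$ with $\gamma\in O^+(L)$. Since $O^+(L)$ is transitive on rational isotropic lines, each equals $I\circ g'$ for some $g'\in O^+(L\otimes\Z_{(\ell)})$ fixing the line of $A$. Such an element acts on (\ref{fourier}) by a rational affine substitution in $Z$ and multiplication by an $\ell$-unit. So the elementary symmetric functions of these translates are modular forms with coefficients in $\Z_{(\ell)}[\zeta]$, and they are cuspidal if $I$ is. By Theorem \ref{integral}, each graded piece of $R$ or $\mathfrak s$ is a saturated subgroup of $\m A_0$ spanning the corresponding complex space. The lemma follows.
\end{proof}

\begin{prop}\label{nonvan}\
\begin{enumerate}
\item On each boundary curve, $E_4$ and $\Delta$ are integral over the ring of boundary values of $R\otimes\Z_{(\ell)}$.
\item If $\m O_K$ is a $\Z_{(\ell)}$-algebra, then at each vacuum of positive volume over $K$ some element of $\mathfrak s$ is nonzero.
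\end{enumerate}
\end{prop}
\begin{proof}
1. By (\ref{J}) and Theorem \ref{integral}, $J\in R$, and its boundary value is $E_4^2$. Next factor the discriminant of (\ref{weq}) into $24$ linear forms $l_i$. For each perfect matching of the factors, form the product of the $\det(l_i,l_j)^2$ over its pairs. The elementary symmetric functions of these products lie in $R$. On an equation of type ${\rm II}_1$ each product is $0$ or $\Delta(E)^2$, and not all are $0$. So one of the symmetric functions has a power of $\Delta$ as its boundary value. This settles the first curve.

The lattices $\Lambda_1,\Lambda_2$ lie in one genus, so they are isometric over $\Z_{(\ell)}$. This gives an element $g$ for which the second boundary value of $I\circ g$ is the first boundary value of $I$. Now apply Lemma \ref{hecke}.

2. Suppose that $\mathfrak s$ vanishes at a vacuum $Z$ with $|j(E)|>1$. Apply Lemma \ref{hecke} to translations. It shows that $\Psi$ vanishes at $\zeta Z$ for every character $\zeta$ of $M$ of finite order $N$ prime to $\ell$. By Fourier inversion, the sum of the terms of $\Psi(Z)$ over any coset of $NM$ is zero. Letting $N\to\infty$, every term is zero. This is impossible, since one coefficient is $1$.

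Now let $\mathfrak s$ vanish at $(E,z,p)$ with $|j(E)|\le1$. Take $N\ge3$ prime to $\ell$, and consider the substitutions
\[
(z,\rho)\mapsto(z+\beta/N,\ \rho+c/N),\qquad\beta\in\Lambda_i,\ c\in\Z .
\]
We make these algebraic. Add a level $N^2$ structure, and pull back by multiplication by $N$ on $E\otimes\Lambda_i$, which turns $\m L$ into $\m L^{N^2}$. The substitution becomes an automorphism of this bundle, of order dividing $N^2$, covering translation by a torsion section. Such lifts form a $\mu_{N^2}$-torsor, so it is defined on a finite \'etale cover of the modular curve over $\Z[1/N]$. The monic equation of Lemma \ref{hecke} holds on this cover, coefficient by coefficient, because it holds over $\C$.

Consequently the set of vacua on $E$ where $\mathfrak s$ vanishes is stable under $p\mapsto\zeta p$ for $\zeta^N=1$. Together with a vacuum over $z$, it contains one over $z+P\otimes\beta$ for each $P\in E$ of order $N$. A nonzero power series converging on the open unit disc has finitely many zeros on any smaller circle. So all Fourier--Jacobi coefficients of $\Psi$ vanish at every translate of $z$ by a torsion point of order prime to $\ell$. These translates are Zariski dense in $E\otimes\Lambda_i$, contradicting (\ref{Psi}).
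\end{proof}

\subsection{Proof of Theorem \ref{formal}}

Fix $x\in\partial$ and a prime $\ell$ with $x$ lying over $\Spec\Z_{(\ell)}$. The ring $R$ is normal. Choose a finitely generated normal graded subalgebra $R'\subset R\otimes\Z_{(\ell)}$ with $R'\otimes\Q=R\otimes\Q$, and put $Y'=\Proj R'$. We take $R'$ so large that:
\begin{itemize}
\item[(a)] boundary values define a finite morphism $\partial\otimes\Z_{(\ell)}\to Y'$;
\item[(b)] the cusp forms in $R'$ cut out the boundary of $\Spec\m H_x$ set-theoretically.
\end{itemize}
Condition (a) can be met by Proposition \ref{nonvan}(1). For (b), every prime of $\m H_x$ off the boundary is the kernel of a local homomorphism to some $\m O_K$. So Propositions \ref{points} and \ref{nonvan}(2) apply, and finitely many cusp forms suffice because $\m H_x$ is Noetherian.

Let $\m O$ be the local ring of $Y'$ at the image of $x$. By excellence, $\widehat{\m O}$ is a normal domain, and it has the same dimension as $\m H_x$. By (a) and (b), the closed fiber of $\widehat{\m O}\to\m H_x$ is finite. So this homomorphism is finite and injective.

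We claim that $x$ is the only point of $\partial$ over its image. Suppose that $x'$ is another. Take a point of characteristic zero of $\Spec\widehat{\m O}_{\partial,x'}$. Its image in $\Spec\widehat{\m O}$ lifts to $\Spec\m H_x$, and by (b) the lift lies in $\Spec\widehat{\m O}_{\partial,x}$. This gives two points of $\partial_\Q\times_{Y'}\Spec\widehat{\m O}$ with the same image. But $\partial_\Q\to Y'_\Q$ is universally injective by the complex theory, which proves the claim.

Let $\m A$ be the ring $\m A_0$, $\m A_1$ or $\m A_2$ used at $x$, and put $B_n=\Spec\m A/\Fil^n$. The description of germs in Section \ref{review} shows that $B_{n,\Q}\to Y'_\Q$ is an immersion. Let $\mathfrak b\in\Spec\widehat{\m O}$ be the image of the prime $\Fil^1\m H_x$, which has characteristic zero. By (b) and universal injectivity, the fiber of $\Spec\m H_x$ over $\mathfrak b$ is supported at that prime. It is therefore a subscheme of the fiber of $B_n\times_{Y'}\Spec\widehat{\m O}$ for large $n$, and so has length one over the residue field of $\mathfrak b$. By Nakayama's lemma, $\widehat{\m O}\to\m H_x$ has degree one. By normality it is an isomorphism.

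Finally, $\m O\subset\m O_{Y,x}\subset{\rm Frac}(\m O)\cap\widehat{\m O}=\m O$. This proves the theorem. \qed

\medskip
The proof gives a little more. The local ring of $B_n$ at $x$ is finite over $\m O$, by (a) and the claim. Surjectivity may then be tested after completion, so
\begin{equation}\label{onto}
\m O_{Y,x}\longrightarrow(\m A/\Fil^n)_x\quad\text{is surjective for every }n .
\end{equation}

\section{Description of the Neighborhoods of the Boundary}\label{two}

\subsection{Transversal Families along the Type II Curves}

Let $x$ lie on the $i$-th affine $j$-line. Let $\m U$ be the normalization of $\Spec\Z[j]_x$ in the modular curve of full level $12$. This normal semilocal scheme carries an elliptic curve $E$, pulled back from level $3$ or $4$. The two-torsion points extend to sections, and $GL_2(\Z/12)$ acts. Fix a Weierstrass equation of $E$. For $i=2$ we read it as a double cover $\xi^2+a_1\xi=a_2$.

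Let $\m W_i\to\m U$ be the graded vector bundle of equations $a$ for which $E_i(a)$ is this equation. A unipotent group $\m N_i$ of coordinate changes of the stable surface acts on $\m W_i$.
\begin{itemize}
\item For $i=1$, the subgroups of $\m G^1$ of positive and of negative $T$-weight act separately on the halves $k\ge0$ and $k\le0$.
\item For $i=2$, the translations $x\mapsto x+r$, $y\mapsto y+w$ act on (\ref{conic}).
\end{itemize}
The derivative of the action at the zero section is injective in every fiber. For $i=1$ this holds because an elliptic curve has no infinitesimal automorphisms fixing its origin. For $i=2$ the derivative is $(r,w)\mapsto(a_1r+2w,\,2a_2r-a_1w)$, and $a_1^2+4a_2\ne0$ because $E$ is smooth.

Choose a graded complement $S_i$ to the image of the derivative. The map $\m N_i\times S_i\to\m W_i$ respects positive gradings and is \'etale along the zero section, so it is an isomorphism. Put
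\[
\m B_1=\m O(S_1)^T,\qquad\m B_2=\m O(S_2),
\]
graded by the action $a\mapsto a(\ep)$. These normal rings consist of invariant functions on $\m W_i$, so they do not depend on the complement. A finite group $H$ acts on $\m B_i$. It is generated by $GL_2(\Z/12)$ together with $u\mapsto u^{-1}$ if $i=1$, and with the translations by points of order two if $i=2$.

An element of $\m B_i^H$ can be evaluated on any equation $a$ over a valuation ring of characteristic zero, provided $E_i(a)$ is smooth and its $j$-invariant maps to $\Spec\Z[j]_x$. The value is integral. Indeed, after a finite extension one can choose a level structure, and for $i=2$ a ramification point as origin.

\begin{prop}\label{graded}
Each homogeneous element of $\m B_i^H$ is the leading term on $S_i$ of an element of $\m O_{Y,x}$.
\end{prop}
\begin{proof}
First work over $\Q$. Filter the structure sheaf of $Y_\Q$ along the $i$-th curve by the order in $p$. Its associated graded ring is $\m A_i\otimes\Q$. By (\ref{lead}) this is also the filtration by the order along the families $a(\ep)$. The elements of $\m N_i$ and $H$ are limits of coordinate changes of these families. So leading terms give an injection
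\begin{equation}\label{grQ}
(\m A_i\otimes_{\Z[j]}\Z[j]_x)\otimes\Q\longrightarrow\m B_i^H\otimes\Q .
\end{equation}
Over $\C$, near any value of $j$, the complement $S_i$ can be chosen stable under the stabilizer of the boundary equation. It is then a Luna slice, and every invariant function on it is a germ on $Y_\C$. Hence (\ref{grQ}) is an isomorphism.

Now let $\phi\in\m B_i^H$ have degree $m$, and regard it as a rational Jacobi form by (\ref{grQ}). We show that this form is integral at $x$. We may suppose that $x$ has characteristic $\ell>0$. After multiplying by a polynomial in $j$ which is a unit at $x$, we may suppose that $\phi$ has no poles at finite $j$.

Evaluate $\phi$ on the family $S_0$. There the curve $E_i(a)$ has
\[
\frac1j=-a_{6,0}(1+432a_{6,0})\quad(i=1),\qquad
\frac1j=\frac{t(1-64t)^2}{(1+192t)^3},\quad t=a_{2,2}a_{2,-2}\quad(i=2).
\]
So $\phi$ is integral for the $\ell$-adic Gauss valuation of $S_0$. For large $n$, the function $P=j^{-n}\phi|_{S_0}$ is thus an invariant holomorphic germ at the origin with coefficients in $\Z_{(\ell)}$. By Theorem \ref{mirror}, its Fourier coefficients lie in $\Z_{(\ell)}$.

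The family $S_0$ is stable under $a\mapsto a(\ep)$, and $P(a(\ep))=\ep^mP(a)$. By (\ref{tangent}), near its origin $S_0$ is transversal to the $\m N_i$-orbits, so the vacua $h_i(a)$ with $a\in S_0$ small and general fill an open set. Formula (\ref{lead}) now shows that the leading Fourier--Jacobi term of $P$ is $j^{-n}\phi$. By the $q$-expansion principle, $\phi$ is an integral Jacobi form at $x$. By (\ref{onto}) it is the leading term of an element of $\m O_{Y,x}$.
\end{proof}

For any $x\in\partial$, let $S$ be the family $S_0$, $S_1$ or $S_2$ attached to it, and $\m B$ the corresponding ring. Let $\widehat{\m B}$ be the completed local ring of $\m B$ at a point of the zero section over $x$. It is a normal domain of the same dimension as $\m H_x$.

\begin{teo}\label{finite}
Restriction of invariants to $S$ defines a finite injective homomorphism $\m H_x\simeq\widehat{\m O}_{Y,x}\to\widehat{\m B}$.
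\end{teo}
\begin{proof}
For $j(x)=\infty$ this follows from Theorem \ref{mirror}. Otherwise $\m B_i$ is finite over $\m B_i^H$. So Proposition \ref{graded} shows that the maximal ideal of $\m O_{Y,x}$ generates an ideal of finite colength in $\widehat{\m B}$. This gives finiteness. Injectivity follows from the equality of dimensions.
\end{proof}

\subsection{The Duality Theorem}

\begin{prop}\label{realize}
Let $\chi\colon\m H_x\to\m O_K$ be a local homomorphism, regarded as a point of $Y(K)$. If $\chi$ is a vacuum, exactly one elliptic $K3$ surface has invariants $\chi$, and it has reduction of the type of $x$. If $\chi$ factors through the boundary, no elliptic $K3$ surface has invariants $\chi$.
\end{prop}
\begin{proof}
By Theorem \ref{finite}, $\chi$ extends to $\widehat{\m B}$. Represent the extension by a point $a\in S(K)$. When the torus $T$ is present, choose $a$ so that
\begin{equation}\label{balance}
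\max_{k>0}|a_{n,k}|^{1/k}=\max_{k<0}|a_{n,k}|^{1/|k|}.
\end{equation}
Then its $T$-orbit is closed. In all cases $a$ is integral and reduces to the zero section, so its reduction has the type of $x$.

Cusp forms vanish on the linear spaces (A) and (B) of Lemma \ref{dich} over $\C$, hence over $\Z$. So if $\chi$ is a vacuum, Proposition \ref{nonvan}(2) shows that $a$ is $K3$. If $\chi$ lies on the boundary, we can choose $a$ not to be $K3$. In $S_1$ or $S_2$ take a point of the zero section. In $S_0$ take an equation in which only $a_{6,0}$, or only $a_{2,2}=a_{2,-2}$, may be nonzero.

It remains to show that any $K3$ equation $a'$ with invariants $\chi$ is equivalent to $a$. In characteristic zero this follows from stability. Otherwise lift $a'$ to the Witt ring $V$ of $K$. The invariants of the lift define a morphism $\Spec V\to\Spec\m O_{Y,x}$.

The morphism $\Spec\widehat{\m B}\to\Spec\m H_x$ is finite and dominant, with integral source and normal target. So it is universally open \cite[14.4.4]{ega}. The morphism $\Spec\m H_x\to\Spec\m O_{Y,x}$ is flat. Hence generizations lift along their composite after any base change. In particular the $K$-point defined by $a$ has a generization of characteristic zero in the base change to $V$. The same then holds with the uncompleted local ring of $\m B$, whose base change is Noetherian.

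We thus obtain a discrete valuation ring $V'$ dominating $V$, and a $V'$-point of $\Spec\m B$ which specializes to the class of $a$ and has the same invariants as the lift of $a'$. After a finite extension, the normalization (\ref{balance}) for the valuation of $V'$ lifts it to $S(V')$, with special fiber equivalent to $a$.

We now have two equations over $V'$. After a further finite extension, their generic fibers are equivalent, by stability in characteristic zero. Some invariant of positive weight is a unit on both, so the equivalence has $|\kappa|=1$. By Lemma \ref{sep}, $a$ and $a'$ are equivalent over an extension of $K$, and hence over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A vacuum $h$ of positive volume defines a local homomorphism on $\m H_x$, where $x$ is the reduction of $j(E)$. Proposition \ref{realize} gives the existence and uniqueness of $X(h)$, and the type of its reduction.

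Conversely, let an elliptic $K3$ surface have an integral equation $a$ with reduction of type ${\rm II}_1$, ${\rm II}_2$ or III. The invariants of the reduction are the boundary values at the corresponding point $x\in\partial$; this identity holds over $\C$ and hence over $\Z$. So $a$ defines a local homomorphism on $\m O_{Y,x}$. By Theorem \ref{formal} it extends uniquely to $\m H_x$. By Proposition \ref{realize} it does not factor through the boundary, and by Proposition \ref{points} the surface is some $X(h)$.

Since $Y$ is separated and $\partial\to Y$ is injective, the surface determines both $x$ and the local homomorphism. Hence the three types are mutually exclusive, and Proposition \ref{points} gives assertions 2 and 3.

By Theorem \ref{stable}, it remains only to exclude that such a surface also has an integral equation $a'$ with $K3$ reduction. The coefficients of $a$ and $a'$ generate a Noetherian subring of $\m O_K$. Localize it at the center of the valuation and dominate it by a discrete valuation ring. After a finite extension we have $a=ga'$ over the fraction field. By Proposition \ref{nonvan}(1), some invariant of positive weight is a unit on $a$, and it is integral on $a'$. Thus $|\kappa(g)|\ge1$. Lemma \ref{sep} would make the reduction of $a$ a $K3$ surface, which it is not.
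\end{proof}

\end{document}
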